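# The Rayleigh speed is the uniqueness threshold for viscoelastodynamics with growing cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianci and Dal Maso proved uniqueness for the Maxwell model in a domain with a prescribed crack that moves smoothly and slowly. We prove uniqueness at all speeds below the Rayleigh speed $c_R$, in every dimension, for general memory kernels, and for Lipschitz crack motions. For isotropic materials this threshold is sharp: if a $C^3$ crack front has speed between $c_R$ and the shear speed at a single point, the homogeneous problem has an infinite-dimensional space of bounded-energy solutions. Thus uniqueness for general growing cracks is false, also in pure elastodynamics. We also prove continuous dependence on the cracks, uniformly in time and under weaker hypotheses.

## 1. Setting and results

### 1.1. The problem

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set and $\partial_D\Omega\subset\partial\Omega$ a Borel set. The crack path $\Gamma\subset\overline\Omega$ is a closed Lebesgue-null set with $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$. The cracks $\Gamma_t\subset\Gamma$, $0\le t\le T$, are closed and nondecreasing in $t$. Put $U=\Omega\setminus\Gamma$ and
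$$H=L^2(\Omega;\mathbb R^d),\qquad V=H^1(U;\mathbb R^d),\qquad V_t=\{w\in H^1(\Omega\setminus\Gamma_t;\mathbb R^d): w=0\text{ on }\partial_D\Omega\},$$
$$\mathcal V=\{u\in L^2(0,T;V)\cap H^1(0,T;H): u(t)\in V_t\text{ for a.e. }t\}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $Ew$ for the symmetric part of $Dw$. We assume Korn's inequality
$$\|Dw\|^2\le C_K(\|w\|^2+\|Ew\|^2)\qquad(w\in V).$$
It holds whenever $U$ is a finite union of Lipschitz domains, as in [CD].

The tensor $\mathbb A(x)$ is Lipschitz on $\overline\Omega$ and symmetric, and $\mathbb A\xi:\xi\ge a_0|\xi|^2$ on symmetric matrices, with $a_0>0$. It acts on other matrices through their symmetric part. The memory kernel $\mathbb K\in W^{1,1}(0,T;L^\infty(\Omega))$ takes values in the linear maps on symmetric matrices; no sign or symmetry is required of it. We study
$$\ddot u-\operatorname{div}(\mathbb AEu-\mathbb K*Eu)=f-\operatorname{div}F\quad\text{in }\Omega\setminus\Gamma_t,\qquad (\mathbb K*Eu)(t)=\int_0^t\mathbb K(t-\tau)Eu(\tau)\,d\tau .$$
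The model of [CD] is $\mathbb A=\mathbb C+\mathbb V$, $\mathbb K(t)=e^{-t}\mathbb V$.

The initial displacement $u^0$ and Dirichlet datum $u_D$ allowed in [CD] are removed by subtracting $u^0+u_D(t)-u_D(0)$, which changes the other data continuously. So the *data* are $u^1\in H$, $f\in L^2(0,T;H)$, and a symmetric $F\in H^1(0,T;L^2)$. A *solution* is a function $u\in\mathcal V$ with $u(0)=0$ and
$$\int_0^T\big[-(\dot u,\dot\varphi)+(\mathbb AEu-\mathbb K*Eu,E\varphi)\big]dt=(u^1,\varphi(0))+\int_0^T\big[(f,\varphi)+(F,E\varphi)\big]dt\tag{1}$$
for all $\varphi\in\mathcal V$ with $\varphi(T)=0$ and $\varphi(0)\in V_0$. This is equivalent to [CD, Definition 2.4]. Indeed, $\varphi$ is the sum of $(1-t/T)\varphi(0)$ and a function vanishing at both ends, and the first summand encodes $\dot u(0)=u^1$ in $V_0^*$.

We say that *uniqueness holds* if the only solution with zero data is $0$. We put $N_u(t)=\|u(t)\|_V+\|\dot u(t)\|$, and say that $u$ has *bounded energy* if $N_u\in L^\infty(0,T)$.

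### 1.2. Previous results

Existence is known for general growing cracks [DL, Ca, Ta, DT, Sa]. The uniqueness theorems of [NS, DLu, Ca, DT] use regular changes of variables that make the crack stationary. For the present system the best results I know are the following.

* **Cianci and Dal Maso** [CD, Theorem 2.7] prove uniqueness when $\Gamma_t=\Phi(t,\Gamma_0)$ for $C^{2,1}$ diffeomorphisms satisfying a speed bound (H15). That bound implies $|\dot\Phi|^2<\alpha_0/C_K$, where $\alpha_0$ is a common coercivity constant of $\mathbb C$ and $\mathbb V$. Their Theorem 4.1 gives convergence of the solutions at each time when $\Phi^n\to\Phi$ in $C^2$.
* For $d=2$, **Dal Maso, Larsen and Toader** [DLT] (without memory) and **Cianci** [Ci] (Maxwell model) treat $C^{3,1}$ paths and piecewise $C^{3,1}$ tip motions with speed below $\frac12\sqrt{a_0}$. In [Ci], $a_0$ is replaced by $\alpha_0$.

In mechanics it is classical that the energy flux into an opening crack tip changes sign at $c_R$ [Fr]. Freund and Clifton [FC] used its positivity to prove uniqueness of plane solutions below $c_R$. That argument relies on the classical near-tip form of the solution, which is not available for arbitrary $u\in\mathcal V$.

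### 1.3. New results

Let $d\ge2$ and let $\Gamma$ be a $C^1$ hypersurface near $x$. Let $\Pi$ be a half-space bounded by $T_x\Gamma$. The *Rayleigh speed* $c_R(x)$ is the largest $c$ such that
$$\int_\Pi\mathbb A(x)Ew:Ew\ \ge\ c^2\int_\Pi|Dw\,e|^2\quad\text{for all }w\in H^1(\Pi;\mathbb R^d)\text{ and all unit }e\in T_x\Gamma .\tag{2}$$
The substitution $w\mapsto w(-\,\cdot)$ shows that both half-spaces give the same value. For isotropic tensors, $\mathbb A\xi=\lambda(\operatorname{tr}\xi)I+2\mu\xi$, this is the classical Rayleigh speed (Lemma 3). It is smaller than the shear speed $c_S=\sqrt\mu$.

When $\Gamma_t=\{x\in\Gamma:\ell(t,x)\le0\}$, we call $\mathcal F=\{\ell=0\}\subset[0,T]\times\Gamma$ the *front*. Where $\ell$ is $C^1$ and $\nabla_\Gamma\ell\ne0$, its *normal speed* is $-\partial_t\ell/|\nabla_\Gamma\ell|$.

**Theorem A (uniqueness below $c_R$).** Let $\Gamma_t=\{\ell(t,\cdot)\le0\}$ with $\ell$ Lipschitz on $[0,T]\times\Gamma$. Suppose that for each $(t_0,x_0)\in\mathcal F$ we have $x_0\in\Omega$, $\Gamma$ is a $C^{1,1}$ hypersurface near $x_0$, and there is a Lipschitz tangent field $e(t,x)$ with
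$$|e(t_0,x_0)|<c_R(x_0),\qquad \partial_t\ell+e\cdot\nabla_\Gamma\ell\ge0\quad\text{a.e. on }[0,T]\times\Gamma\text{ near }(t_0,x_0).$$
Then uniqueness holds for every kernel. Such fields exist in the following cases.

1. Near $\mathcal F$, $\ell$ is $C^1$ and $\nabla_\Gamma\ell\neq0$, and on $\mathcal F$ the normal speed is less than $c_R$.
2. $d=2$, $\Gamma=\gamma([0,L])$ is a simple $C^{1,1}$ arc parametrized by arclength with $\gamma((0,L))\subset\Omega$, and $\Gamma_t=\gamma([0,s(t)])$. Here $s:[0,T]\to(0,L)$ is Lipschitz and $0\le\dot s\le c_R(\gamma(s))-\varepsilon$ a.e., for some $\varepsilon>0$.

**Theorem B (non-uniqueness above $c_R$).** Let $d\ge2$, $t_0\in(0,T)$ and $x_0\in\Gamma\cap\Omega$. Suppose that near $(t_0,x_0)$:

* $\Gamma$ is a $C^3$ hypersurface;
* $\Gamma_t=\{\ell(t,\cdot)\le0\}$ with $\ell\in C^3$, $\nabla_\Gamma\ell\ne0$ and $\ell(t_0,x_0)=0$;
* $\mathbb A$ is isotropic with $\lambda,\mu\in C^2$.

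If the normal speed at $(t_0,x_0)$ lies in $(c_R(x_0),c_S(x_0))$, then for every kernel the bounded-energy solutions with zero data form an infinite-dimensional space.

For straight cracks the critical speed can also be decided.

**Theorem C.** Let $d=2$ and let $\mathbb A$ be constant and isotropic. Let $\Gamma=\overline\Omega\cap\{x_2=0\}$ and $\Gamma_t=\Gamma\cap\{x_1\le s(t)\}$, with $[s(0),s(T)]\times\{0\}\subset\Omega$. Uniqueness holds if $s$ is Lipschitz and $0\le\dot s\le c_R$. If $s\in C^3$ and $\min\dot s<c_S$, then uniqueness holds **if and only if** $\max\dot s\le c_R$.

We shall see that $c_R\ge\frac{\sqrt5-1}2\sqrt{a_0}$, with equality for $\mathbb A=a_0\,\mathrm{Id}$. So the constant $\frac12$ of [DLT, Ci] can be replaced by $\frac{\sqrt5-1}{2}$ in every dimension, and by nothing larger.

Theorem A follows from a criterion that needs no regularity of the cracks. Let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be Lipschitz, with flow $\partial_tX_t=b(t,X_t)$, $X_0=\mathrm{id}$. Call $b$ *admissible* if every $X_t$ maps each of $\Omega,\Gamma,\partial_D\Omega$ onto itself and, for some $\delta,C>0$,
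$$(\mathbb AEw,Ew)-\|Dw\,b(t)\|^2\ge\delta\|Dw\|^2-C\|w\|^2\qquad(t\in[0,T],\ w\in V_t).\tag{3}$$
Condition (3) is coercivity in the moving frame, as in Caponi's work (see [CD, §4]). The new point is that the flow need not follow the crack: it may overtake it.

**Theorem D.** If $b$ is admissible and $X_t^{-1}(\Gamma_t)$ is nonincreasing in $t$, then uniqueness holds for every kernel.

This contains the uniqueness theorem of [CD]. Take $b(t,\cdot)=\dot\Phi(t,\cdot)\circ\Phi(t,\cdot)^{-1}$, extended by zero. Then $X_t^{-1}(\Gamma_t)=\Gamma_0$, and (3) follows from $\mathbb A\ge2\alpha_0$ and $|b|^2<\alpha_0/C_K$.

For the last theorem, regard all Sobolev spaces as closed subspaces of $\mathbf H=L^2(\Omega;\mathbb R^d\times\mathbb R^{d\times d})$ through $w\mapsto(w,Dw)$.

**Theorem E (continuous dependence).** Consider a sequence of problems and a limit problem with the same $\Omega,\partial_D\Omega,a_0,C_K$. Assume:

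* $\Gamma^n_t=X^n_t(\Gamma_0^n)$ and $\Gamma_t=X_t(\Gamma_0)$ for admissible fields $b^n,b$, with uniform constants in (3);
* the $b^n$ are equi-Lipschitz and $b^n\to b$ uniformly;
* $\sup_{\Gamma^n}\operatorname{dist}(\cdot,\Gamma)\to0$, and the orthogonal projections $P^n:\mathbf H\to V_0^n$ converge strongly to the projection $P$ onto $V_0$;
* $\mathbb A^n\to\mathbb A$ in $W^{1,\infty}$, $\mathbb K^n\to\mathbb K$ in $W^{1,1}(0,T;L^\infty)$, and the data converge in norm.

Then $(u^n,Du^n,\dot u^n)\to(u,Du,\dot u)$ in $C([0,T];L^2)$.

The hypotheses of [CD, Theorem 4.1] imply these. In particular, there $V_0^n$ is the image of $V_0$ under composition with diffeomorphisms tending to the identity in $C^1$. The induced operators on $\mathbf H$ and their inverse adjoints tend strongly to the identity, which gives $P^n\to P$.

I do not settle the critical speed for curved cracks or variable coefficients, fronts whose speed is always at least $c_S$, or sharpness for anisotropic materials.

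## 2. Arbitrary growing cracks

Since $\partial_t(\mathbb K*g)=\mathbb K(0)g+\dot{\mathbb K}*g$, convolution with $\mathbb K$ is bounded from $L^2(0,T;L^2)$ to $H^1(0,T;L^2)$, and
$$(\mathbb K*g)(0)=0,\qquad\int_0^t\|\partial_t(\mathbb K*g)\|\le C\int_0^t\|g\|.\tag{4}$$
The next statement is essentially known [DL, DT, Sa]. We prove the form we need.

**Proposition 1.** For all data there is a solution such that, for every $t$,
$$\operatorname*{ess\,sup}_{(0,t)}N_u\le C\Big(\|u^1\|+\|F(0)\|+\int_0^t(\|f\|+\|\dot F\|)\Big),\tag{5}$$
where $C$ depends only on $T,a_0,C_K$ and the norm of $\mathbb K$. If $\mathbb K=0$, $u^1=0$ and $F(T)=0$, this solution also satisfies
$$\mathcal W(u):=\int_0^T\big[(f,\dot u)-(\dot F,Eu)\big]dt\ge0.\tag{6}$$

*Proof.* Choose pairs $(t_k,w_k)$, with $t_k\in[0,T)$ rational, such that $\{w_k:t_k=q\}$ is a dense subset of $V_q$ for every rational $q\in[0,T)$. Let $V_t^{(m)}=\operatorname{span}\{w_k:k\le m,\ t_k\le t\}$. We solve for $u_m(t)\in V_t^{(m)}$ the system
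$$(\ddot u_m,w)+(\mathbb AEu_m,Ew)=(f,w)+(F_m,Ew)\quad(w\in V_t^{(m)}),\qquad F_m=F+\mathbb K*Eu_m.$$
Here $u_m(0)=0$, and $\dot u_m(0)$ is the $H$-projection of $u^1$ onto $V_0^{(m)}$. Between the finitely many times at which $V_t^{(m)}$ changes, this is a finite-dimensional linear Volterra system. Since the spaces increase, we can keep $u_m$ and $\dot u_m$ continuous at those times. Testing with $\dot u_m$ gives
$$\tfrac12\|\dot u_m(t)\|^2+\tfrac12(\mathbb AEu_m,Eu_m)(t)=\tfrac12\|\dot u_m(0)\|^2+\int_0^t\big[(f,\dot u_m)-(\dot F_m,Eu_m)\big]+(F_m,Eu_m)(t).$$
By Korn's inequality and (4), $\sup_{(0,t)}N_{u_m}$ is bounded by the right side of (5) plus $C\int_0^tN_{u_m}$. Gronwall's lemma gives (5) for $u_m$. In the stated special case, the identity at $t=T$ gives (6) for $u_m$. Both inequalities pass to a weak limit point $u\in\mathcal V$.

The limit satisfies (1) for $\varphi=\theta(t)w$ whenever $q$ is rational, $w\in V_q$, $\theta$ is Lipschitz, $\theta(T)=0$, and either $q=0$ or $\theta=0$ on $[0,q]$. It remains to approximate in $\mathcal V$ any $\varphi$ with $\varphi(0)=\varphi(T)=0$ by sums of such functions. Cut $\varphi$ off near $T$, extend it by zero to $t<0$, and mollify in time with a kernel supported in $(h,2h)$. The result is smooth, and its value at time $t$ lies in $V_{\max(t-h,0)}$. Its piecewise affine interpolants on fine rational grids have the required form. ∎

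The proof does not use boundedness of $\Omega$. Since $u$ is continuous in $H$ and $\dot u$ in $V_0^*$, estimate (5) also gives the weak continuity of $u$ in $V$ and of $\dot u$ in $H$ stated in [CD]. When uniqueness holds, *every* solution satisfies (5).

As in [CD], we treat memory as a forcing term.

**Lemma 2.** Whether uniqueness holds does not depend on the kernel.

*Proof.* Suppose it holds for $\mathbb K_1$, and let $z$ be a solution with zero data for $\mathbb K_2$. Then $z$ solves the problem for $\mathbb K_1$ with data $(0,0,(\mathbb K_2-\mathbb K_1)*Ez)$. By (4) and (5), $N_z(t)\le C\int_0^tN_z$ for a.e. $t$. Hence $z=0$. ∎

## 3. Proof of Theorem D

By Lemma 2 we take $\mathbb K=0$.

**The moving frame.** The map $(t,y)\mapsto(t,X_t(y))$ is a bi-Lipschitz bijection of $(0,T)\times U$. Composition with it therefore preserves $H^1((0,T)\times U)=L^2(0,T;V)\cap H^1(0,T;H)$. Put
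$$v(t)=u(t)\circ X_t,\quad\psi(t)=\varphi(t)\circ X_t,\quad J=\det DX_t,\quad\zeta=(DX_t)^{-1}b(t,X_t),\quad\omega=J\zeta .$$
Then $Du\circ X_t=Dv\,(DX_t)^{-1}$ and $\dot u\circ X_t=\dot v-Dv\,\zeta$. With $Z_v=(\dot v,Dv)$ we obtain
$$-(\dot u,\dot\varphi)+(\mathbb AEu,E\varphi)=(MZ_v,Z_\psi):=-(J\dot v,\dot\psi)+(\dot v,D\psi\,\omega)+(Dv\,\omega,\dot\psi)+(\mathbb BDv,D\psi),\tag{7}$$
where the symmetric tensor $\mathbb B$ is defined by
$$\mathbb B\xi:\xi'=J\,\mathbb A(X_t)[\xi(DX_t)^{-1}]:\xi'(DX_t)^{-1}-J\,\xi\zeta\cdot\xi'\zeta .$$
The map $X_t-X_s=\int_s^tb(\tau,X_\tau)\,d\tau$ has Lipschitz constant at most $C|t-s|$. Hence $J,\omega,\mathbb B$ are Lipschitz from $[0,T]$ to $L^\infty$. Also $J$ is bounded below by a positive constant.

The space $W_t=\{w\circ X_t:w\in V_t\}$ consists of the functions in $H^1(\Omega\setminus X_t^{-1}(\Gamma_t))$ vanishing on $\partial_D\Omega$. By hypothesis these closed subspaces of $V$ are *nonincreasing* in $t$. By (3),
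$$(\mathbb B(t)Dw,Dw)\ge\delta'\|Dw\|^2-C\|w\|^2\qquad(w\in W_t).\tag{8}$$

**The test function.** We use Ladyzhenskaya's test function [La], which is compatible with nonincreasing spaces (compare [BBL] for abstract equations with variable domains). Let $u$ have zero data, and let $[0,t_0]$ be the maximal initial interval on which $v=0$. Suppose $t_0<T$. For $\tau\in(t_0,T]$ set
$$\psi(t)=\int_t^\tau v(s)\,ds\quad(t\le\tau),\qquad\psi(t)=0\quad(t\ge\tau).$$
Since $v(s)\in W_s\subset W_t$ for a.e. $s\ge t$, we have $\psi(t)\in W_t$ for all $t$. Thus $\varphi(t)=\psi(t)\circ X_t^{-1}$ is allowed in (1), and $\int_{t_0}^\tau(MZ_v,Z_\psi)\,dt=0$.

We have $\dot\psi=-v$, $v(t_0)=0$ and $\psi(\tau)=0$. Integration by parts in time gives
$$\int_{t_0}^\tau(\dot v,D\psi\,\omega)=\int_{t_0}^\tau\big[(v,Dv\,\omega)-(v,D\psi\,\dot\omega)\big].$$
The first term on the right cancels the term $(Dv\,\omega,\dot\psi)$ in (7). Integrating the other two terms of (7) by parts, we get
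$$(Jv,v)(\tau)+(\mathbb BD\psi,D\psi)(t_0)=\int_{t_0}^\tau\big[(\dot Jv,v)+2(v,D\psi\,\dot\omega)-(\dot{\mathbb B}D\psi,D\psi)\big]dt.\tag{9}$$
Let $w(t)=\int_{t_0}^tv$, so that $\psi(t)=w(\tau)-w(t)$ on $[t_0,\tau]$. By (8), (9) and $\|w(\tau)\|^2\le T\int_{t_0}^\tau\|v\|^2$,
$$\|v(\tau)\|^2+\|Dw(\tau)\|^2\le C\int_{t_0}^\tau(\|v\|^2+\|Dw\|^2)\,dt+C(\tau-t_0)\|Dw(\tau)\|^2 .$$
For $\tau-t_0$ small the last term can be absorbed. Gronwall's lemma then gives $v=0$ on a right neighbourhood of $t_0$, contradicting maximality. ∎

## 4. The Rayleigh speed and the proof of Theorem A

For an isotropic tensor in dimension $d\ge2$, positivity gives $\mu>0$ and $\lambda+\mu>0$. For $0<c\le c_S$ put
$$\alpha=\sqrt{1-\frac{c^2}{\lambda+2\mu}},\qquad\beta=\sqrt{1-\frac{c^2}\mu},\qquad m=1+\beta^2,\qquad\mathcal R(c)=4\alpha\beta-m^2 .$$
The following lemma is classical.

**Lemma 3.** For an isotropic tensor, $0<c_R<c_S$. Moreover $\mathcal R>0$ on $(0,c_R)$ and $\mathcal R<0$ on $(c_R,c_S]$.

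*Proof.* With $x=c^2/\mu$ and $\kappa=\mu/(\lambda+2\mu)\in(0,1)$,
$$m^4-16\alpha^2\beta^2=x\,\big[x^3-8x^2+(24-16\kappa)x-16(1-\kappa)\big].$$
The cubic is concave on $[0,1]$, negative at $0$, and equal to $1$ at $1$. So $\mathcal R$ has exactly one zero $c_*\in(0,c_S)$, where its sign changes from positive to negative.

It remains to show $c_R=c_*$. Take the tangential Fourier transform in (2), then rotate and rescale. This identifies $c_R^2$ with the bottom of the spectrum, in $L^2(0,\infty)$, of the elastic energy form of fields $e^{ix_1}w(x_2)$, where $x_2$ is the normal variable. The components $w_j$, $j\ge3$, decouple and have spectrum in $[\mu,\infty)$. The remaining closed form on $H^1(0,\infty;\mathbb C^2)$ is
$$\int_0^\infty\lambda|iw_1+w_2'|^2+2\mu(|w_1|^2+|w_2'|^2)+\mu|w_1'+iw_2|^2 .$$
It vanishes only at $w=0$. On the finite-codimensional subspace $H_0^1$ it is at least $\mu\|w\|^2$, by the Fourier transform on $\mathbb R$. By the min–max principle, its spectrum below $\mu$ consists of positive eigenvalues $c^2$.

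The decaying solutions of the eigenvalue equation are spanned by $(1,i\alpha)e^{-\alpha x_2}$ and $(\beta,i)e^{-\beta x_2}$. Their tractions at $x_2=0$ are $-\mu(2\alpha,im)$ and $-\mu(m,2i\beta)$, with determinant $i\mu^2\mathcal R(c)$. Hence $c_*^2$ is the only eigenvalue below $\mu$, and $c_R=c_*$. ∎

For $\lambda=0$ and $2\mu=a_0$ the cubic is $(x-2)(x^2-6x+4)$, so $c_R^2=(3-\sqrt5)a_0/2$. Since (2) is monotone in $\mathbb A$, this proves the bound $c_R\ge\frac{\sqrt5-1}2\sqrt{a_0}$ for all tensors.

**Proof of Theorem A.**

*Step 1: local coercivity.* Fix $(t_0,x_0)\in\mathcal F$. Write $\Gamma$ locally as a graph over $T_{x_0}\Gamma$, and extend $e$ constantly in the direction normal to $T_{x_0}\Gamma$.

On a half-space one has $\|Dw\|\le C\|Ew\|$: sum Korn's inequality over unit cubes and rescale. With $e_0=e(t_0,x_0)$, (2) therefore gives on both half-spaces
$$\int_\Pi\big(\mathbb A(x_0)Ew:Ew-|Dw\,e_0|^2\big)\ge\Big(1-\frac{|e_0|^2}{c_R(x_0)^2}\Big)\int_\Pi\mathbb A(x_0)Ew:Ew\ge2\delta\int_\Pi|Dw|^2$$
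for some $\delta>0$. Flattening the graph and freezing $\mathbb A$ and $e$ cause errors $o(1)\|Dw\|^2$ as the neighbourhood shrinks. So there is a cylinder $I\times B\ni(t_0,x_0)$, with $B\Subset\Omega$, in which the hypotheses on $\Gamma$ and $\ell$ hold and
$$(\mathbb AEw,Ew)-\|Dw\,e(t)\|^2\ge\delta\|Dw\|^2\qquad(t\in I\cap[0,T],\ w\in V\text{ supported in }B).\tag{10}$$

*Step 2: a global field.* Cover the compact set $\mathcal F$ by such cylinders $I_j\times B_j$, with fields $e_j$, $1\le j\le N$. Choose smooth $\chi_0,\dots,\chi_N$ with $\sum\chi_j^2=1$, with $\chi_j\in C_c^\infty(I_j\times B_j)$ for $j\ge1$, and with $\chi_0=0$ near $\mathcal F$. Set
$$b=\sum_{j\ge1}\chi_j^2e_j .$$
This field is Lipschitz. It vanishes near $\partial\Omega$, and on its support $\Gamma$ is a $C^{1,1}$ hypersurface to which it is tangent. So its flow preserves $\Omega$, $\Gamma$ and $\partial_D\Omega$.

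By convexity, $|Dw\,b|^2\le\sum_{j\ge1}\chi_j^2|Dw\,e_j|^2$. Moving the $\chi_j$ inside the derivatives, the left side of (3) is at least
$$\sum_{j\ge0}(\mathbb AE(\chi_jw),E(\chi_jw))-\sum_{j\ge1}\|D(\chi_jw)e_j\|^2-C\|w\|\|w\|_V .$$
Apply (10) for $j\ge1$, Korn's inequality for $j=0$, and then Young's inequality. This proves (3) for all $w\in V$.

*Step 3: monotonicity.* Near $\mathcal F$ we have $\sum_{j\ge1}\chi_j^2=1$, and therefore $\partial_t\ell+b\cdot\nabla_\Gamma\ell\ge0$ a.e. So the Lipschitz function $\tilde\ell(t,y)=\ell(t,X_t(y))$ satisfies $\partial_t\tilde\ell\ge0$ a.e. near its zero set. By continuity, it is nondecreasing in $t$ there for every $y$. Thus $\tilde\ell(\cdot,y)$ cannot pass from a positive value to zero. This says that $X_t^{-1}(\Gamma_t)=\{\tilde\ell(t,\cdot)\le0\}$ is nonincreasing, and Theorem D applies.

*Step 4: the special cases.* In case 1, choose $c$ strictly between the normal speed and $c_R(x_0)$. Any Lipschitz tangent field equal to $c\nabla_\Gamma\ell/|\nabla_\Gamma\ell|$ at $(t_0,x_0)$ works, by continuity.

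In case 2, take $\ell(t,\gamma(r))=r-s(t)$ and $e=(c_R(x_0)-\varepsilon/2)\gamma'$. The function $c_R$ is upper semicontinuous, being locally an infimum of continuous functions. Hence $\dot s\le c_R(x_0)-\varepsilon/2$ a.e. near $t_0$, as required. ∎

## 5. Proof of Theorem B

We build a solution, compactly supported in time, that violates (6).

### Step 1: the model field

We use the steady opening-mode tip field of Yoffe [Yo]; see [Fr, Chapters 4 and 5], where its energy flux is also computed. Fix $\lambda,\mu$ and $0<c<c_S$. On $\mathbb R^2\setminus\{y_2=0,\ y_1\le0\}$ put $z_P=y_1+i\alpha y_2$ and $z_S=y_1+i\beta y_2$. With principal branches, define
$$Y(y)=2\operatorname{Re}\big[m\,(1,i\alpha)\,z_P^{1/2}-2\alpha\,(\beta,i)\,z_S^{1/2}\big],\qquad\sigma=\lambda(\operatorname{div}Y)I+2\mu EY .$$
The field $Y$ is homogeneous of degree $\frac12$. It is smooth in $(y,c,\lambda,\mu)$ for $y\neq0$, up to each face of the slit. Its first summand is curl-free and its second is divergence-free. Since $(\lambda+2\mu)(1-\alpha^2)=\mu(1-\beta^2)=c^2$, it follows that
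$$\operatorname{div}\sigma=c^2\partial_1^2Y.\tag{11}$$
With $p=z_P^{-1/2}$ and $q=z_S^{-1/2}$, differentiation gives
$$\begin{aligned}\partial_1Y_1&=\operatorname{Re}(mp-2\alpha\beta q),&\qquad\sigma_{12}&=2\mu\alpha m\operatorname{Im}(q-p),\\ \partial_1Y_2&=\alpha\operatorname{Im}(2q-mp),&\sigma_{22}&=\mu\operatorname{Re}(4\alpha\beta q-m^2p).\end{aligned}\tag{12}$$
On each face of the slit $p=q$ is purely imaginary, so $\sigma_{12}=\sigma_{22}=0$ there.

Define
$$\mathcal E_0=\tfrac12c^2|\partial_1Y|^2+\tfrac12\sigma:EY,\qquad j=(\mathcal E_0,0)-\sigma\,\partial_1Y .$$
Let $\eta\in C^\infty(\mathbb R^2)$ vanish near $0$ and equal $1$ for $|y|\ge1$. We claim that
$$\int_{\mathbb R^2}j\cdot\nabla\eta\,dy=\pi\alpha c^2\,\mathcal R(c).\tag{13}$$

The field $j$ is homogeneous of degree $-1$ and divergence-free by (11), and $j_2=0$ on the slit. So the integral equals the outward flux of $j$ through the boundary of $[-L,L]\times[-1,1]$ for any $L\ge1$. Let $L\to\infty$. Since $j_2$ is odd in $y_2$, the flux equals
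$$-2\int_{\mathbb R}(\sigma_{12}\partial_1Y_1+\sigma_{22}\partial_1Y_2)(s,1)\,ds.\tag{14}$$
For all $a,a'>0$ we have
$$\int_{\mathbb R}\operatorname{Re}(s+ia)^{-1/2}\ \operatorname{Im}(s+ia')^{-1/2}\,ds=-\frac\pi2.\tag{15}$$
To see this, note that the integrand is $O(s^{-2})$ and is half the imaginary part of
$$(s+ia)^{-1/2}(s+ia')^{-1/2}+(s-ia)^{-1/2}(s+ia')^{-1/2}.$$
The first product is holomorphic in the upper half-plane and equals $1/s+O(|s|^{-2})$. So its integral over $[-L,L]$ tends to $-i\pi$. The second is holomorphic in the strip $-a'<\operatorname{Im}s<a$, tends to zero at infinity, and is real on the middle line. So the imaginary part of its integral tends to $0$. This proves (15).

By (12) and (15), the first product in (14) has integral $0$. The second has integral $-\frac\pi2\mu\alpha(2-m)\mathcal R(c)$. Since $\mu(2-m)=c^2$, (13) follows.

### Step 2: transplanting the field

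Write $\Gamma=\{h=0\}$ near $x_0$, with $h\in C^3$ and $\nabla h\ne0$. Extend $\ell$ off $\Gamma$ as a $C^3$ function. Define the $C^2$ functions
$$\nu=\frac{\nabla h}{|\nabla h|},\quad k=\nabla\ell-(\nabla\ell\cdot\nu)\nu,\quad y_2=\frac h{|\nabla h|},\quad y_1=\frac{\ell-(\nabla\ell\cdot\nu)y_2}{|k|},\quad c=-\frac{\partial_t\ell}{|k|}.$$
Let $Q$ be the $d\times2$ matrix with orthonormal columns $k/|k|$ and $\nu$. Put $y=(y_1,y_2)$ and $r=|y|$. Locally the crack is $\{y_2=0,\ y_1\le0\}$ and the front is $\{r=0\}$.

On the front, $c$ is the normal speed, $D_xy=Q^T$, and $\partial_ty=(-c,0)$. We can therefore complete $(t,y)$ to $C^2$ local coordinates $(t,y,y'')$, with $y''\in\mathbb R^{d-2}$, and we have
$$D_xy=Q^T+O(r),\qquad\partial_ty=(-c,0)+O(r).\tag{16}$$

Fix $0<t_1<t_0<t_2<T$. Choose a smooth cutoff $\chi(t,x)$ with $\chi(t_0,x_0)\ne0$, supported in a small coordinate neighbourhood inside $(t_1,t_2)\times\Omega$. By Lemma 3 we may assume $0<c<c_S$ and $\mathcal R(c)<0$ there. Set
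$$w=\chi\,QY,\qquad S=\chi\,\mathbb A[Q\,D_yY\,Q^T],$$
where $Y$ is evaluated at $y(t,x)$ with parameters $c(t,x),\lambda(x),\mu(x)$. Define, pointwise off the crack,
$$f=\ddot w-\operatorname{div}S,\qquad F=\mathbb AEw-S .$$

Isotropy gives $SQ=\chi Q\sigma$. In particular $S\nu=0$ on both crack faces. By (16) and homogeneity,
$$Dw=\chi\,Q\,D_yY\,Q^T+\varrho_1,\qquad\dot w=-\chi c\,Q\,\partial_1Y+\varrho_2,\tag{17}$$
where $\varrho_i=O(r^{1/2})$ and $\nabla_{t,x}\varrho_i=O(r^{-1/2})$. Differentiating once more and using (16),
$$\ddot w=\chi c^2Q\,\partial_1^2Y+O(r^{-1/2}),\qquad\operatorname{div}S=\chi\,Q\operatorname{div}_y\sigma+O(r^{-1/2}).$$
So $f=O(r^{-1/2})$ by (11). Also $F=\mathbb A\varrho_1=O(r^{1/2})$ and $\dot F=O(r^{-1/2})$. The function $1/r$ is locally integrable in space, uniformly in $t$. Hence $f\in L^2(0,T;H)$, $F\in H^1(0,T;L^2)$, and $w\in\mathcal V$ has bounded energy.

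### Step 3: $w$ solves (1) with $\mathbb K=0$ and data $(0,f,F)$

We must show that
$$\int_0^T\big[-(\dot w,\dot\varphi)+(S,E\varphi)-(f,\varphi)\big]dt=0\qquad(\varphi\in\mathcal V).$$
Let $\eta_\varepsilon=\eta(y/\varepsilon)$. With $\eta_\varepsilon\varphi$ in place of $\varphi$, the identity follows by integrating by parts on each side of $\Gamma$. The boundary terms vanish on $\Gamma_t$, because $S\nu=0$ there. They cancel on $\Gamma\setminus\Gamma_t$, where neither $S$ nor $\varphi(t)$ jumps.

The terms containing derivatives of $\eta_\varepsilon$ are bounded by $C\varepsilon^{-1/2}\|\varphi\|_{L^2(\{r<\varepsilon\})}$, the norm being taken in space-time on $\operatorname{supp}\chi$. Apply Hölder's inequality and the embedding $H^1\subset L^8$ on half-discs in the variable $y$. This gives $\|\varphi\|_{L^2(\{r<\varepsilon\})}\le C\varepsilon^{3/4}\|\varphi\|_{L^2(0,T;V)}$. Letting $\varepsilon\to0$ proves the identity.

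### Step 4: the work is negative

For $x\notin\Gamma$ we may integrate by parts in time. All the products involved are $O(1/r)$, so
$$\mathcal W(w)=\iint(f\cdot\dot w+F:E\dot w)\,dx\,dt .$$
Off the crack the integrand equals $\partial_t\mathcal E-\operatorname{div}(S\dot w)$, where $\mathcal E=\frac12|\dot w|^2+\frac12\mathbb AEw:Ew$. Multiply by $\eta_\varepsilon$ and integrate by parts, using again that $S\nu=0$ on the faces:
$$\mathcal W(w)=\lim_{\varepsilon\to0}\iint\big(-\mathcal E\,\partial_t\eta_\varepsilon+S\dot w\cdot\nabla\eta_\varepsilon\big)\,dx\,dt .$$
By (17), $\mathcal E=\chi^2\mathcal E_0+O(1)$ and $S\dot w=-\chi^2c\,Q\sigma\partial_1Y+O(1)$. By (16), the last integrand is therefore
$$\chi^2c\ j\cdot\varepsilon^{-1}(\nabla\eta)(y/\varepsilon)+O(\varepsilon^{-1}),$$
and it is supported in a set of measure $O(\varepsilon^2)$. Write $dx=\rho\,dy\,dy''$, with $\rho$ continuous and positive. Rescaling $y$ by $\varepsilon$ and using (13), we obtain
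$$\mathcal W(w)=\pi\iint_{\{y=0\}}\chi^2\,\alpha\,c^3\,\mathcal R(c)\,\rho\;dy''\,dt<0 .$$

### Step 5: conclusion

Let $\bar w$ be the solution from Proposition 1 with $\mathbb K=0$ and data $(0,f,F)$. These data are supported in $(t_1,t_2)$. So $\bar w=0$ on $[0,t_1]$ by (5), and $\mathcal W(\bar w)\ge0>\mathcal W(w)$ by (6). Thus $z=w-\bar w$ is a bounded-energy solution with zero data and zero kernel. It vanishes on $[0,t_1]$ but not on $[0,t_2]$.

For a general kernel $\mathbb K$, let $z'$ be the solution from Proposition 1 with data $(0,0,\mathbb K*Ez)$. Then $z+z'$ is a bounded-energy solution with kernel $\mathbb K$ and zero data, and it vanishes on $[0,t_1]$. If it vanished on $[0,t_2]$, then (4) and (5) would give $N_z(t)=N_{z'}(t)\le C\int_0^tN_z$ there. This would force $z=0$ on $[0,t_2]$, which is false.

Finally, the hypotheses hold at some front point for every time near $t_0$. So the construction works for infinitely many disjoint intervals $(t_1,t_2)$. The resulting solutions first become nonzero at different times, and are therefore linearly independent. ∎

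## 6. Proof of Theorem C

Assume $0\le\dot s\le c_R$. By Lemma 2 we take $\mathbb K=0$. Uniqueness holds for two auxiliary problems.

* *The domain $\Omega$ with the stationary crack $\Gamma_0$.* This is Theorem D with $b=0$.
* *The plane with crack $(-\infty,s(t)]\times\{0\}$.* Repeat Section 3 with $b=(c_R,0)$. The spaces $W_t$ are nonincreasing, $J=1$, and $\omega,\mathbb B$ are constant. Applying (2) in both half-planes gives $(\mathbb BDw,Dw)\ge0$. So (9) with $t_0=0$ gives $v(\tau)=0$ for all $\tau$.

Now let $u$ solve the original problem with zero data. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $[s(0),s(T)]\times\{0\}$. Testing (1) with $\chi\varphi$ shows that $\chi u$ solves the problem in the plane with data
$$u^1=0,\qquad f=-(\mathbb AEu)\nabla\chi,\qquad F=\mathbb A[u\otimes\nabla\chi].$$
Similarly, $(1-\chi)u$ solves the stationary problem with the opposite data. Both functions therefore satisfy (5). Since $F(0)=0$ and $\|f\|+\|\dot F\|\le CN_u$, we get $N_u(t)\le C\int_0^tN_u$. Hence $u=0$.

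Conversely, let $s\in C^3$, $\min\dot s<c_S$ and $\max\dot s>c_R$. Then $\dot s(t_0)\in(c_R,c_S)$ for some $t_0\in(0,T)$, and Theorem B applies. ∎

## 7. Proof of Theorem E

By Theorem D all solutions are unique, so they satisfy (5) with a uniform constant. We prove continuity in time for the limit problem; the same argument applies to each $n$.

**Step 1: reductions.** It suffices to treat zero kernels. Indeed, let $\bar u^n$ solve the $n$-th problem with zero kernel and data $(u^1,f,F+\mathbb K*Eu)$. The result for zero kernels gives $\bar u^n\to u$. The difference $u^n-\bar u^n$ solves the $n$-th problem with kernel $\mathbb K^n$ and data
$$\big(u^{1,n}-u^1,\ f^n-f,\ F^n-F+\mathbb K^n*E\bar u^n-\mathbb K*Eu\big).$$
These tend to zero, and (5) applies.

With zero kernels, (5) allows us to take data independent of $n$ and in a dense set. If $u^1\in C_c^\infty(U)$, subtracting $tu^1$ reduces to $u^1=0$. Next, as in [CD], take $F$ smooth with spatial support in a compact subset of $U$. For large $n$ this support misses $\Gamma^n$, so $F$ can be replaced by the body force $-\operatorname{div}F$. We may thus assume that $u^1=0$, $F=0$, and $f^n=f$ is smooth.

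**Step 2: changing the flows.** Choose $\delta_n\to0$ larger than both $\|b^n-b\|_\infty$ and $\sup_{\Gamma^n}\operatorname{dist}(\cdot,\Gamma)$. Let $0\le\eta_n\le1$ have Lipschitz constant $1/\delta_n$, equal $1$ within distance $\delta_n$ of $\Gamma\cup\partial\Omega$, and vanish beyond distance $2\delta_n$. Replace $b^n$ by $b+\eta_n(b^n-b)$.

The new fields are equi-Lipschitz. Their flows agree with the old ones on $\Gamma^n\cup\partial\Omega$, and (3) holds uniformly for large $n$. So the hypotheses are preserved. In addition, for every compact $U'\subset U$ we now have
$$X^n_t=X_t\quad\text{on }U'\text{, for all }t\text{ and all large }n.\tag{18}$$
Hence the coefficients $M^n,\dot M^n$ in (7) are uniformly bounded and converge a.e. to $M,\dot M$. Also $g^n=J^nf\circ X^n\to g=Jf\circ X$ in $L^2$. The spaces in the moving frames are the fixed spaces $V_0^n$ and $V_0$.

**Step 3: an estimate on a fixed space.** Suppose $w\in C^\infty([0,T];V_0)$, $w(0)=\dot w(0)=0$, and
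$$\int_0^T(MZ_w,Z_\psi)=\int_0^T\big[(h,\psi)+(G,Z_\psi)\big]\qquad(\psi\in C_c^\infty((0,T);V_0)),\tag{19}$$
with $h\in L^2(0,T;H)$ and $G=(G^0,G^1)\in H^1(0,T;L^2)$. Write this equation pointwise in time and test with $\dot w$. The two terms containing $D\dot w\,\omega$ cancel, leaving
$$\frac d{dt}\Big[\tfrac12(J\dot w,\dot w)+\tfrac12(\mathbb BDw,Dw)-(G^1,Dw)\Big]=\tfrac12(\dot MZ_w,Z_w)+(h-\dot G^0,\dot w)-(\dot G^1,Dw).$$
By (8) and Gronwall's lemma,
$$|w|_*:=\sup_t(\|w\|+\|Z_w\|)\le C\big(\|h\|_{L^2(L^2)}+\|G\|_{H^1(L^2)}\big).\tag{20}$$
The same estimate holds for $M^n$ and $V_0^n$, uniformly in $n$.

**Step 4: mollification.** Extend $v=u\circ X$ and $g$ by zero to $t<0$, and $M$ by $M(0)$. Let a subscript $\varepsilon$ denote mollification in time with a kernel supported in $(0,\varepsilon)$. Since $u^1=0$, (1) and (7) give
$$\int_0^T\big[((MZ_v)_\varepsilon,Z_\psi)-(g_\varepsilon,\psi)\big]dt=0\qquad(\psi\in C_c^\infty((0,T);V_0)).\tag{21}$$
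Thus $v_\varepsilon$ satisfies (19) with $h=g_\varepsilon$ and $G=R_\varepsilon:=M(Z_v)_\varepsilon-(MZ_v)_\varepsilon$. Since $M,\dot M\in L^\infty$ and $Z_v\in L^2$, Friedrichs' commutator lemma gives $R_\varepsilon\to0$ in $H^1(0,T;L^2)$. Applying (20) to differences shows that $Z_v$ is continuous and $|v_\varepsilon-v|_*\to0$. The same holds for each $v^n$, with commutators $R^n_\varepsilon$.

**Step 5: comparison.** After integration by parts in time, the left side of (21) becomes $\int_0^T\langle\Lambda_\varepsilon,\psi\rangle_{\mathbf H}\,dt$, where $\Lambda_\varepsilon\in C^\infty([0,T];\mathbf H)$. Equation (21) says that $P\Lambda_\varepsilon=0$. For fixed $\varepsilon$ we therefore have $P^n\Lambda_\varepsilon\to0$ and $P^nv_\varepsilon\to v_\varepsilon$ in $C^2([0,T];\mathbf H)$.

The function $v^n_{\varepsilon'}-P^nv_\varepsilon$ satisfies the $n$-th version of (19), with right side
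$$\int_0^T\Big[(g^n_{\varepsilon'}-g_\varepsilon,\psi)+\big(R^n_{\varepsilon'}-R_\varepsilon+MZ_{v_\varepsilon}-M^nZ_{P^nv_\varepsilon},\,Z_\psi\big)-\langle P^n\Lambda_\varepsilon,\psi\rangle_{\mathbf H}\Big]dt .$$
By Step 2, $M^nZ_{P^nv_\varepsilon}\to MZ_{v_\varepsilon}$ in $H^1(0,T;L^2)$. Apply (20), let $\varepsilon'\to0$, and then let $n\to\infty$. This gives
$$\limsup_{n}|v^n-v_\varepsilon|_*\le C\big(\|g-g_\varepsilon\|_{L^2(L^2)}+\|R_\varepsilon\|_{H^1(L^2)}\big).$$
Letting $\varepsilon\to0$ yields $|v^n-v|_*\to0$.

Finally, $(u,Du,\dot u)(t)$ is obtained from $(v,Z_v)(t)$ by a change-of-variables operator on $L^2$ that is strongly continuous in $t$. The corresponding operators for $X^n_t$ are uniformly bounded. By (18) they converge strongly, uniformly in $t$. The theorem follows. ∎

**Example.** In case 2 of Theorem A, let $s_n$ be nondecreasing, with $s_n(0)=s(0)$, $s_n\to s$ uniformly and $\sup_n\|\ddot s_n\|_\infty<\infty$. Using $e=\dot s(t)\gamma'$ in Section 4 produces an admissible field $b=\dot s(t)\,b_0$, with $b_0=\gamma'$ on $\Gamma$ near the front. For large $n$ the fields $b^n=\dot s_n(t)\,b_0$ satisfy the hypotheses of Theorem E. So continuous dependence holds for these motions throughout the sub-Rayleigh range.
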